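# The word problem for linear categories: a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when diagram chasing in the categorical models of linear logic can be mechanized. Consider classical or intuitionistic linear categories with any choice of binary products, binary coproducts, a terminal object and an initial object. Equality in the free category is decidable if and only if neither a terminal nor an initial object is included. In particular it is decidable for classical linear categories, with the multiplicative units fully taken into account. The decidable cases are TOWER-complete. Undecidability already occurs in a free symmetric monoidal category with a terminal object, on finitely many generators and no relations.

## 1. Introduction

A *linear category* is a symmetric monoidal closed category (the intuitionistic case) or a ∗-autonomous category (the classical case) with a linear exponential comonad $!$; see [H20, §2]. R. Hasegawa introduced a rewriting system on the free linear category as a first step towards deciding whether two morphisms are equal [H20]. We solve that decision problem and find its boundary.

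A *doctrine* is one of the two notions of linear category together with any subset of the following: binary products $\&$, binary coproducts $\oplus$, a terminal object $\top$, an initial object $0$. In the classical case the subset is closed under duality. Objects are built from countably many atoms. A *signature* is a finite set of generating morphisms, with no equations.

The *word problem* asks whether two parallel terms are equal in the free category, or equivalently in every model under every valuation. It is recursively enumerable.

### Previous results

- Hasegawa proved weak normalization in the classical case [H20]. He then proved uniqueness of normal forms up to an equivalence that ignores where and how the unit isomorphisms are used [H21]. This decides that equivalence rather than equality. A related result is de Carvalho's injectivity theorem for proof nets [dC18].
- Without exponentials, the word problem for ∗-autonomous categories is decidable [BCST96] and PSPACE-complete [HH16]. For multiplicative-additive linear logic with all units, cut elimination is Church–Rosser modulo rule commutations [DL25].
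- Intuitionistic linear λ-calculi were studied by rewriting in [Gh95]. Ohta and M. Hasegawa gave a decision procedure for the $\{!,\multimap\}$-fragment [OH06].
- I recall an announcement by Di Guardia and Laurent, for which I have no published reference. It extends their syntactic confluence result to exponentials. It also observes that in full linear logic provability reduces to proof equivalence. I therefore claim no novelty for undecidability when *all* additives are present. Undecidability of provability [LMSS92] uses binary additives, however, and multiplicative-exponential provability is decidable [BLS26].
- In the cartesian case the units do not cause undecidability: the free bicartesian closed category has decidable equality [Sch17].

### New results

**Theorem A.** Fix a doctrine.

1. If it has neither $\top$ nor $0$, its word problem is decidable, uniformly in the signature. The problem is TOWER-complete, even for the empty signature.
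2. If it has $\top$ or $0$, its free category on the empty signature has a single hom-set in which equality is $\Sigma^0_1$-complete.

Thus Hasegawa's goal is attainable for exactly the categories he defined, and becomes unattainable if one merely adds a terminal object. Part 2 comes from a more elementary fact.

**Theorem B.** There is a finite signature on which the free symmetric monoidal category with a terminal object has a $\Sigma^0_1$-complete word problem. The same holds with an initial object preserved by $\otimes$ in place of the terminal object.

Part 1 comes from a coherence theorem. Derivations and swaps are defined in §2.

**Theorem C.** In every classical doctrine, and in every intuitionistic doctrine without $0$, the morphisms $A\to B$ of the free category correspond bijectively to the cut-free derivations of $(\varnothing;A,B^\perp)$ modulo swaps of independent inferences.

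We prove Theorem C by building a model from which a derivation can be read back from its denotation. The model adapts the presheaf-and-Chu envelope of Hyland [Hy02] and Shulman [Sh20]. The read-back is a proof-relevant version of Okada's argument [Ok99], in the spirit of normalization by evaluation. We do not use Hasegawa's rewriting system, and we do not address his conjecture that it is strongly normalizing.

Canonical associativity, symmetry, unit and distributivity isomorphisms are suppressed throughout.

## 2. Derivations and swaps

### The calculus

Formulas are in negation normal form. A generating morphism $g:A\to B$ is treated as a constant $g:1\to A_g$, where $A_g=A^\perp⅋B$.

We use dyadic sequents [An92, Ba96]. A sequent $S=(\Theta;\Gamma)$ consists of two finite sets of named formulas, *unrestricted* and *linear*. All formulas stand on the **left** of the turnstile, so $S$ means $!\Theta,\Gamma\vdash\bot$. The rules are:

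$$\frac{}{\Theta;X,X^\perp}\qquad \frac{}{\Theta;\bot}\qquad \frac{\Theta;A}{\Theta;?A}\qquad \frac{\Theta;\Gamma,A\quad\ \Theta;\Delta,B}{\Theta;\Gamma,\Delta,A⅋B}$$

$$\frac{\Theta;\Gamma}{\Theta;\Gamma,1}\qquad \frac{\Theta;\Gamma,A,B}{\Theta;\Gamma,A\otimes B}\qquad \frac{\Theta;\Gamma,A_i}{\Theta;\Gamma,A_1\&A_2}\qquad \frac{\Theta;\Gamma,A\quad\ \Theta;\Gamma,B}{\Theta;\Gamma,A\oplus B}\qquad \frac{}{\Theta;\Gamma,0}$$

$$\frac{\Theta,A;\Gamma}{\Theta;\Gamma,!A}\ \text{store}\qquad \frac{\Theta,A;\Gamma,A}{\Theta,A;\Gamma}\ \text{copy}\qquad \frac{\Theta;\Gamma,A_g}{\Theta;\Gamma}\ g$$

Here $X$ is an atom. A derivation records its sequents and the names on which its rules act. Names introduced above the root are bound.

A *renaming* $\rho:S\to S'$ is a function on unrestricted names together with a bijection on linear names, both preserving formulas. It takes a derivation $\pi$ of $S$ to a derivation $\rho\pi$ of $S'$. This accounts for weakening and contraction.

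### Frames and swaps

A *frame* $F$ is an inference with its context omitted. It has a conclusion $S$ and a family of premises $(S_i)$. The frames are listed below, and the last column is explained shortly.

| frame | conclusion | premises | $⟦F⟧$ |
|---|---|---|---|
| $F_1$ | $\varnothing;1$ | $\varnothing;\varnothing$ | identity |
| $F_\otimes$ | $\varnothing;A\otimes B$ | $\varnothing;A,B$ | identity |
| $F_{\&i}$ | $\varnothing;A_1\&A_2$ | $\varnothing;A_i$ | projection |
| $F_\oplus$ | $\varnothing;A\oplus B$ | $\varnothing;A$ and $\varnothing;B$ | identity |
| $F_0$ | $\varnothing;0$ | none | identity |
| $F_{\rm store}$ | $\varnothing;!A$ | $A;\varnothing$ | identity |
| $F_{\rm copy}$ | $A;\varnothing$ | $\varnothing;A$ | counit $\varepsilon$ |
| $F_g$ | $\varnothing;\varnothing$ | $\varnothing;A_g$ | $g$ |
| $F_\pi$, for $\pi$ deriving $\Theta;\Gamma,A$ | $\Theta;\Gamma,A⅋B$ | $\varnothing;B$ | linear distribution, then $⟦\pi⟧⅋\mathrm{id}$ |

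The last frame is the ⅋-rule with one premise filled by a fixed *side derivation*. We also include its mirror image, with the other premise filled.

Let $Z$ be a sequent, and let $\pi_i$ derive the disjoint union $S_i\uplus Z$. Weakening the unrestricted zones and applying the rule gives a derivation $F(\pi_i)_i$ of $S\uplus Z$. Every inference other than an axiom, a $\bot$-rule or a $?$-rule is a renaming of such an application.

Let $F$ and $G$ be frames with premises $(S_i)$ and $(T_j)$, and let $\pi_{ij}$ derive $S_i\uplus T_j\uplus Z$. A **swap** replaces a subderivation

$$\rho\,F\big(G(\pi_{ij})_j\big)_i\qquad\text{by}\qquad \rho\,G\big(F(\pi_{ij})_i\big)_j .$$

The renaming $\rho$ only lets $F$, $G$ and $Z$ share unrestricted names. Thus a swap is the usual permutation of adjacent inferences, allowed when the upper one, including its side derivation, uses no name introduced by the lower one. Whether two derivations differ by one swap can be checked by pattern matching in polynomial time.

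Let $\sim$ be the equivalence relation generated by swaps. It is preserved by all rules and by renamings.

### Denotations

Fix a classical model and a valuation. We take $A⅋B=(A^*\otimes B^*)^*$ and $?A=(!(A^*))^*$. Put

$$⟦\Theta;\Gamma⟧=\bigotimes_{A\in\Theta}!⟦A⟧\otimes\bigotimes_{A\in\Gamma}⟦A⟧ .$$

A renaming gives $⟦\rho⟧:⟦S'⟧\to⟦S⟧$ through the comonoid structure of $!$. A frame gives the morphism $⟦F⟧:⟦S⟧\to\coprod_i⟦S_i⟧$ in the table.

For $p:P\otimes A\to\bot$ and $q:Q\otimes B\to\bot$, define

$$\mathrm{par}(p,q):P\otimes Q\otimes(A⅋B)\to\bot$$

by transposing $p$ and $q$ and evaluating. If $P$ is a $!$-coalgebra, define $\mathrm{prom}(p):P\otimes{?A}\to\bot$ by lifting the transpose of $p$ to a coalgebra morphism $P\to{!(A^*)}$ and evaluating. Both operations are natural in all their objects. For $\mathrm{prom}$, naturality in $P$ is with respect to coalgebra morphisms.

The standard denotation $⟦\pi⟧:⟦S⟧\to\bot$ interprets the first four rules by evaluation, the identity, $\mathrm{prom}$ and $\mathrm{par}$, discarding or sharing $\Theta$ as needed. It satisfies

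$$⟦\rho\pi⟧=⟦\pi⟧\circ⟦\rho⟧,\qquad ⟦F(\pi_i)_i⟧=\big[⟦\pi_i⟧\big]_i\circ(⟦F⟧\otimes \mathrm{id}), \tag{1}$$

where square brackets denote copairing.

**Lemma 2.1.** If $\pi\sim\pi'$, then $⟦\pi⟧=⟦\pi'⟧$ in every classical model.

*Proof.* By (1) and bifunctoriality of $\otimes$, both sides of a swap denote $[⟦\pi_{ij}⟧]_{ij}\circ(⟦F⟧\otimes⟦G⟧\otimes\mathrm{id})\circ⟦\rho⟧$. ∎

We use cut elimination and its soundness in the following standard form [Gi87, Bi95, Ba96, Me09].

**Fact 2.2.** From a term $f:A\to B$ one can compute a derivation $\pi_f$ of $(\varnothing;A,B^\perp)$ that denotes $f$, up to transposition, in every model of the doctrine. In an intuitionistic doctrine, $\pi_f$ is a derivation of the intuitionistic calculus, with $\Theta;\Gamma\vdash C$ written as $\Theta;\Gamma,C^\perp$.

We recall the procedure in order to bound its cost. A term of size $n$, counting its object annotations, translates into a derivation with cuts. Its height and the sizes of its cut formulas are polynomial in $n$.

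Consider a cut between derivations of heights $h_1,h_2$ whose own cuts are on smaller formulas. Push it upwards until it is absorbed by a $0$-rule or both cut formulas are principal. Rules for constants have no principal formula and cause no obstruction. A principal cut disappears or becomes at most two smaller cuts, except in the case of store against $?$. There, each copy of the stored name becomes a smaller cut against the premise of the $?$-rule.

The result has height $O(h_1+h_2)$. Removing all cuts of maximal size therefore changes the height from $h$ to $2^{O(h)}$. So $\pi_f$ is computed in time bounded by a tower of exponentials of polynomial height.

## 3. An envelope construction

Both halves of Theorem A use the following lemma. Recall that $\otimes$ is the cartesian product in the category of $!$-coalgebras of a linear category [Bi95].

**Lemma 3.1.** Let $\mathcal D$ be a small symmetric monoidal category. Suppose it has finite coproducts, or merely an initial object, preserved by every $d\otimes-$. Let $N:\mathcal D^{op}\to\mathbf{Set}$ take these coproducts to products. Let $J:\mathcal C\to\mathcal D$ be a strong symmetric monoidal functor from a small cartesian monoidal category.

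Then there are a classical linear category $\mathcal K$ with finite products and coproducts, and a full and faithful strong symmetric monoidal functor $\langle-\rangle:\mathcal D\to\mathcal K$ preserving the given coproducts, with the following properties.

**(a)** $\mathcal K(\langle d\rangle,\bot)\cong N(d)$, naturally in $d$. We identify the two and write the action of $\mathcal D$ on $N$ as composition.

**(b)** $\langle J-\rangle$ lifts to a strong symmetric monoidal, hence product-preserving, functor from $\mathcal C$ to the $!$-coalgebras.

**(c)** Let $\lambda_d:N(d\otimes a)\to\mathcal D(d\otimes e,b)$ and $\mu_d:N(d\otimes b)\to\mathcal D(d\otimes e,a)$ be natural in $d$. Suppose that for all $p\in N(d\otimes a)$ and $q\in N(d'\otimes b)$,

$$q\circ(d'\otimes\lambda(p))=p\circ(d\otimes\mu(q))\quad\text{in }N(d\otimes d'\otimes e).$$

Then there is $r:\langle e\rangle\to\langle a\rangle⅋\langle b\rangle$ such that this common value is always $\mathrm{par}(p,q)\circ(\mathrm{id}\otimes r)$.

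**(d)** Let $\theta_c:N(Jc\otimes a)\to N(Jc\otimes e)$ be natural in $c\in\mathcal C$. Then there is $r:\langle e\rangle\to{?\langle a\rangle}$ such that $\theta(p)=\mathrm{prom}(p)\circ(\mathrm{id}\otimes r)$ for all $p$.

*Proof.* Let $\mathcal V$ be the reflective subcategory of presheaves on $\mathcal D$ that take the given coproducts to products. It contains $N$ and the representables $yd$.

For Day convolution we have $yd\multimap H=H(-\otimes d)$, which lies in $\mathcal V$ when $H$ does. Since $\mathcal V$ is closed under limits, it is an exponential ideal. By Day's reflection theorem [Da72], $\mathcal V$ is a complete and cocomplete symmetric monoidal closed category, and the reflection is strong symmetric monoidal. The Yoneda functor $y:\mathcal D\to\mathcal V$ is full, faithful and strong symmetric monoidal. It preserves the given coproducts, by the definition of $\mathcal V$.

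The functor $yJ$ extends to a cocontinuous strong symmetric monoidal functor $L:\widehat{\mathcal C}\to\mathcal V$ on presheaves [IK86]. Its right adjoint is $H\mapsto H(J-)$. Since $\mathcal C$ is cartesian, convolution on $\widehat{\mathcal C}$ is the cartesian product.

Let $\mathcal K=\mathrm{Chu}(\mathcal V,N)$. We use these standard facts [Br91].

- Its objects are pairs $(X^+,X^-)$ with a pairing $X^+\otimes X^-\to N$.
- It is ∗-autonomous and has finite products and coproducts. Duality exchanges the two components, and $\bot=(N,1)$.
- $(X\otimes Y)^+=X^+\otimes Y^+$. The object $(X\otimes Y)^-$ is the pullback of $X^+\multimap Y^-$ and $Y^+\multimap X^-$ over $(X^+\otimes Y^+)\multimap N$. The diagonal of this square gives the pairing.

It follows that $I(H)=(H,H\multimap N)$ defines a full and faithful strong symmetric monoidal functor, left adjoint to $(-)^+$.

Put $\langle-\rangle=Iy$ and $\Phi=IL$. The functor $\Phi$ is strong symmetric monoidal, has cartesian domain, and has the right adjoint $\Psi X=X^+(J-)$. By Benton's theorem [Be94], such an adjunction makes $!=\Phi\Psi$ a linear exponential comonad.

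We have $\mathcal K(\langle d\rangle,X)\cong X^+(d)$, which gives (a). We also have $\langle Jc\rangle\cong\Phi(yc)$, and the comparison functor to coalgebras gives (b).

For (c), write $N_a=N(-\otimes a)$, so that $\langle a\rangle^*=(N_a,ya)$. Then $(\langle a\rangle⅋\langle b\rangle)^+$ is the pullback

$$(N_a\multimap yb)\times_{(N_a\otimes N_b)\multimap N}(N_b\multimap ya).$$

The families $\lambda$ and $\mu$ are elements at $e$ of its two factors. Their images in the base are morphisms $N_a\otimes N_b\otimes ye\to N$. Such morphisms are determined by their values on pairs $(p,q)$, because $N_a$ and $N_b$ are colimits of representables. These values are the two sides of the hypothesis. Hence $(\lambda,\mu)$ is an element at $e$ of the pullback, that is, a morphism $r$. The description of the pairing gives the stated equation.

For (d), $\theta$ is a morphism $\Psi(\langle a\rangle^*)\to\Psi(\langle e\rangle^*)$. Let $\bar\theta:{!(\langle a\rangle^*)}\to\langle e\rangle^*$ be its adjunct, and let $r$ be the transpose of $\bar\theta$. An element $p$ is a morphism $\hat p:yc\to\Psi(\langle a\rangle^*)$, and the coalgebra lifting of the transpose of $p$ is $\Phi\hat p$. Thus $\mathrm{prom}(p)\circ(\mathrm{id}\otimes r)$ transposes to $\bar\theta\circ\Phi\hat p$. This is the adjunct of $\theta\circ\hat p$, which represents $\theta(p)$. ∎

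## 4. Coherence

### A monoidal category of operations on derivations

Let $N(S)$ be the set of derivations of $S$ modulo $\sim$. It is a functor on the category $\mathrm{Seq}$ of sequents and renamings.

Let $\mathrm{Fam}$ be the free finite-coproduct completion of $\mathrm{Seq}^{op}$. Its objects are finite families of sequents, and it is symmetric monoidal under $(S_i)_i\otimes(T_j)_j=(S_i\uplus T_j)_{ij}$. Extend $N$ to a presheaf on $\mathrm{Fam}$ by $N((S_i)_i)=\prod_iN(S_i)$.

For families $d,e$, an *operation* $f:d\to e$ is a collection of maps

$$f_Z:N(e\otimes Z)\to N(d\otimes Z),$$

natural in the sequent $Z$. It extends componentwise to families $Z$, naturally on $\mathrm{Fam}$.

Operations form a category in which concatenation of families is the coproduct. Each morphism of $\mathrm{Fam}$ gives a *structural* operation. Each frame gives an operation $S\to(S_i)_i$.

Define *whiskering* by $(f\otimes c)_Z=f_{c\otimes Z}$, and define $c\otimes f$ by symmetry. Whiskering preserves composition and copairing. Say that $f:d\to e$ and $f':d'\to e'$ *commute* if

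$$(f\otimes e')\circ(d\otimes f')=(e\otimes f')\circ(f\otimes d').$$

Let $\mathcal D$ have the families as objects. Its morphisms are the operations generated from frames and structural operations by composition, whiskering and copairing.

**Lemma 4.1.** $\mathcal D$ is symmetric monoidal and has finite coproducts preserved by $\otimes$. Moreover, $N$ is a presheaf on $\mathcal D$ taking them to products.

*Proof.* Structural operations commute with every operation, by naturality. Any two frames commute, by the definition of $\sim$. The operations that commute with a fixed operation are closed under composition, whiskering and copairing. Applying this closure in each argument shows that any two morphisms of $\mathcal D$ commute. So whiskering defines a bifunctor.

The associativity, unit and symmetry isomorphisms come from $\mathrm{Fam}$. They are natural on $\mathcal D$ by the definition of whiskering and the naturality of operations in $Z$. Coproducts are inherited from the category of all operations. An operation acts on $N$ by its component at the empty sequent. ∎

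Let $\mathcal C\subseteq\mathrm{Seq}^{op}$ be the full subcategory of sequents $(\Theta;\varnothing)$. Disjoint union is its cartesian product. Let $J:\mathcal C\to\mathcal D$ be the evident functor, and take $\mathcal K$ from Lemma 3.1.

By 3.1(a), the class of a derivation $\pi$ of $S$ is a morphism $\ulcorner\pi\urcorner:\langle S\rangle\to\bot$. By construction,

$$\ulcorner\rho\pi\urcorner=\ulcorner\pi\urcorner\circ\langle\rho\rangle,\qquad \ulcorner F(\pi_i)_i\urcorner=\big[\ulcorner\pi_i\urcorner\big]_i\circ(\langle F\rangle\otimes\mathrm{id}). \tag{2}$$

Write $\langle A\rangle$ for $\langle\varnothing;A\rangle$.

**Lemma 4.2.** There are morphisms $r_⅋:\langle A⅋B\rangle\to\langle A\rangle⅋\langle B\rangle$ and $r_?:\langle ?A\rangle\to{?\langle A\rangle}$ such that

$$\mathrm{par}(\ulcorner\pi\urcorner,\ulcorner\pi'\urcorner)\circ(\mathrm{id}\otimes r_⅋)=\ulcorner F_\pi(\pi')\urcorner,\qquad \mathrm{prom}(\ulcorner\pi\urcorner)\circ(\mathrm{id}\otimes r_?)=\ulcorner ?\pi\urcorner .$$

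Here $?\pi$ is $\pi$ followed by the $?$-rule.

*Proof.* The $?$-rule is a map $N(\Theta;A)\to N(\Theta;?A)$ that is natural under renaming. So 3.1(d) gives $r_?$.

Let $a,b,e$ be the sequents $(\varnothing;A)$, $(\varnothing;B)$, $(\varnothing;A⅋B)$. Applying the ⅋-rule componentwise gives maps

$$R:N(d\otimes a)\times N(d'\otimes b)\to N(d\otimes d'\otimes e).$$

Put $\lambda(p)=R(p,-)$ and $\mu(q)=R(-,q)$. These are copairings of ⅋-frames, so they are morphisms of $\mathcal D$. Both sides of the equation in 3.1(c) equal $R(p,q)$.

It remains to check naturality. For $\lambda$ and a morphism $f:d_1\to d$ of $\mathcal D$, it says that

$$R\big(p\circ(f\otimes a),\,q\big)=R(p,q)\circ(f\otimes d'\otimes e)\quad\text{for all }d'\text{ and }q .$$

This holds because $f$ commutes with $\mu(q)$. The argument for $\mu$ is symmetric. Now apply 3.1(c). ∎

### Reading back a derivation

Interpret each atom $X$ in $\mathcal K$ as $\langle X\rangle$. We define morphisms

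$$v_A:\langle A\rangle\to⟦A⟧,\qquad w_A:\langle A;\varnothing\rangle\to{!⟦A⟧}$$

by induction on $A$. The morphism $w_A$ is the unique coalgebra morphism with $\varepsilon\circ w_A=v_A\circ\langle F_{\rm copy}\rangle$.

For the base cases, $v_X$ is the identity, $v_{X^\perp}$ is the transpose of the class of the axiom, $v_\bot$ is the class of the $\bot$-rule, and $v_\top$ is unique. The other cases are

$$\begin{aligned}
v_1&=\langle F_1\rangle, & v_{A\otimes B}&=(v_A\otimes v_B)\circ\langle F_\otimes\rangle,\\
v_0&=\langle F_0\rangle, & v_{A\oplus B}&=(v_A\oplus v_B)\circ\langle F_\oplus\rangle,\\
v_{!A}&=w_A\circ\langle F_{\rm store}\rangle, & v_{A\&B}&=\big(v_A\circ\langle F_{\&1}\rangle,\ v_B\circ\langle F_{\&2}\rangle\big),\\
v_{?A}&=(?v_A)\circ r_?, & v_{A⅋B}&=(v_A⅋v_B)\circ r_⅋ .
\end{aligned}$$

Interpret each constant $g$ as $v_{A_g}\circ\langle F_g\rangle$. For $S=(\Theta;\Gamma)$, let $v_S:\langle S\rangle\to⟦S⟧$ be the tensor of the $w_A$ for $A\in\Theta$ and the $v_A$ for $A\in\Gamma$.

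**Proposition 4.3.** Every derivation $\pi$ of $S$ satisfies $⟦\pi⟧\circ v_S=\ulcorner\pi\urcorner$.

*Proof.* The $w_A$ are coalgebra morphisms, so by 3.1(b) they commute with diagonals and projections. Hence $⟦\rho⟧\circ v_{S'}=v_S\circ\langle\rho\rangle$ for every renaming $\rho:S\to S'$. By (1) and (2), the claim for $\pi$ implies the claim for $\rho\pi$.

We may therefore argue by induction on height, considering the last inference up to renaming. For the axiom and the $\bot$-rule with empty $\Theta$, the claim is the definition of $v$.

For every frame $F$ other than a ⅋-frame, with conclusion $T$ and premises $(T_i)$, the definitions above give

$$⟦F⟧\circ v_T=\Big(\coprod_i v_{T_i}\Big)\circ\langle F\rangle .$$

The inductive step for $F$ follows from this, (1) and (2).

For the ⅋-rule, naturality of $\mathrm{par}$ and the inductive hypothesis give

$$⟦F_\pi(\pi')⟧\circ v_S=\mathrm{par}(\ulcorner\pi\urcorner,\ulcorner\pi'\urcorner)\circ(\mathrm{id}\otimes r_⅋).$$

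For the $?$-rule, $v_{(\Theta;\varnothing)}$ is a coalgebra morphism. Naturality of $\mathrm{prom}$ and the inductive hypothesis give

$$⟦?\pi⟧\circ v_S=\mathrm{prom}(\ulcorner\pi\urcorner)\circ(\mathrm{id}\otimes r_?).$$

Lemma 4.2 completes both cases. ∎

### Proof of Theorem C

*Classical doctrines.* By the subformula property, all derivations of $(\varnothing;A,B^\perp)$ can be interpreted in the free category of the doctrine. The resulting map on $\sim$-classes is well defined by Lemma 2.1 and surjective by Fact 2.2. Two derivations with equal denotations in the free category have equal denotations in $\mathcal K$. By Proposition 4.3 they are $\sim$-equivalent.

*Intuitionistic doctrines without $0$.* Read $A\multimap B$ as $A^\perp⅋B$. Call occurrences of intuitionistic formulas *inputs*, and occurrences of their negations *outputs*. This marking propagates to subformulas, changing only at the left argument of an implication. Unrestricted formulas and the $A_g$ are inputs. Every $0$ is an output, since it is a negated $\top$. A derivation is intuitionistic exactly when each of its sequents has one output.

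We first use the counting argument of Schellinx [Sc91]. Every derivable sequent has at least one output, by induction. An axiom contains an output, and the principal formulas $\bot$, $0$ and $?A$ are outputs. Any inference without a principal output has a premise whose newly introduced formulas are all inputs. An output of that premise persists to the conclusion.

The two premises of a ⅋-rule together have one more output than its conclusion. Every other rule preserves the number of outputs. Hence every derivation of a sequent with exactly one output is intuitionistic.

Next we check that swaps between such derivations are sound in intuitionistic models. Call a frame *right* if its conclusion contains the output, and *left* otherwise. The two frames in a swap have disjoint conclusions, so at most one is right.

Left frames act by copairing and precomposition, as in (1). Two left frames therefore commute, as in Lemma 2.1.

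For $S=(\Theta;\Gamma,C^\perp)$ put $H_S=⟦\Theta;\Gamma⟧\multimap⟦C⟧$. The right frames are the right rules for $\multimap,\&,\oplus,\top$, the right rule for $\otimes$ with one premise fixed, and the left rule for $\multimap$ with its continuation fixed. Each acts on curried denotations $⟦Z⟧\to H_{S_i}$ by tupling and then postcomposing with a fixed morphism $\prod_iH_{S_i}\to H_S$. This commutes with copairing and precomposition.

So denotation is well defined on $\sim$-classes. It is surjective by Fact 2.2. It is injective because $\mathcal K$ is also a model of the intuitionistic doctrine. ∎

**Corollary 4.4.** For the doctrines of Theorem C, the canonical functor from the free category to the free classical linear category with all additives, on the same signature, is full and faithful.

Indeed, corresponding hom-sets are described by the same classes of derivations.

## 5. Decidability

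**Proposition 5.1.** Suppose $0$ occurs neither in $S$ nor in any $A_g$. Then each $\sim$-class of derivations of $S$ is finite, and $\sim$ is decidable in exponential space. If $\oplus$ does not occur either, it is decidable in polynomial space.

*Proof.* No derivation of $S$ uses the $0$-rule. Define the *weight* of a derivation as follows.

- An axiom or a $\bot$-rule has weight $1$.
- A rule with one premise adds $1$.
- A ⅋-rule adds $1$ to the sum of the weights of its premises.
- A $\oplus$-rule adds $1$ to their maximum.

Renaming preserves weight. For each frame $F\neq F_0$ there is a constant $k_F$ with

$$\mathrm{wt}\big(F(\pi_i)_i\big)=k_F+\max_i\mathrm{wt}(\pi_i).$$

Both sides of a swap therefore have weight $k_F+k_G+\max_{ij}\mathrm{wt}(\pi_{ij})$. So weight is invariant under $\sim$.

Weight is at least the height and at most the number of inferences. If $\pi$ has $n$ inferences, every derivation equivalent to it thus has height at most $n$. Such a derivation has at most $2^n$ inferences, and its sequents have polynomial size by the subformula property.

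Deciding $\sim$ is therefore reachability in a finite graph whose vertices have exponential size and whose edges are swaps. Without $\oplus$, weight equals the number of inferences, so the vertices have polynomial size. Savitch's theorem gives both bounds. ∎

With the lower bound of [HH16], equality of morphisms in Hasegawa's free classical linear category is therefore PSPACE-complete when they are given as cut-free derivations.

**Proof of Theorem A(1).** Given terms $f,f'$, compute $\pi_f$ and $\pi_{f'}$. By Theorem C, $f=f'$ if and only if $\pi_f\sim\pi_{f'}$, and Proposition 5.1 decides this. The bound after Fact 2.2 places the problem in TOWER.

For hardness, it is TOWER-hard under elementary reductions to decide whether a closed simply typed λ-term of type $o\to o\to o$ reduces to *true* or to *false* [St79, Ng24]. Girard's translation, $A\to B={!A}\multimap B$, sends β-equal terms to equal morphisms in every linear category. The translations of *true* and *false* differ in the relational model, which is a model of every doctrine. So comparing the translation of a term with that of *true* is a reduction. ∎

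## 6. Undecidability

We build a Petri net with *stop events*, each of which discards whatever it does not consume. Two stop events that can occur together absorb one another, so they give equal morphisms. We arrange that occurrences of stop events are configurations of a counter machine, and that two can occur together exactly when they are one step apart.

### The machine

Colour the natural numbers by $\chi(0)=0$ and, for $n>0$, by the element $\chi(n)\in\{1,2,3\}$ congruent to $n$ modulo $3$. Put $0^+=1$, $1^+=2$, $2^+=3$ and $3^+=1$. Then $\chi(n+1)=\chi(n)^+$, and the colours $j,j^+,j^{++}$ are always distinct.

A *machine* has a finite set $Q$ of states and a partial function

$$\tau:Q\times\{0,1,2,3\}^2\rightharpoonup Q\times\{\pm1\}^2 .$$

A configuration $\gamma=(q,m_1,m_2)\in Q\times\mathbb N^2$ has *type* $c(\gamma)=(q,\chi(m_1),\chi(m_2))$. If $\tau(c(\gamma))=(q',\sigma_1,\sigma_2)$, then $\gamma\to(q',m_1+\sigma_1,m_2+\sigma_2)$, provided both counters stay nonnegative. Let $\equiv$ be the equivalence relation generated by $\to$.

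**Lemma 6.1.** For some machine and some configuration $\gamma_h$, the set $\{\gamma:\gamma\equiv\gamma_h\}$ is $\Sigma^0_1$-complete.

*Proof.* Take a deterministic two-counter machine with a $\Sigma^0_1$-complete halting set [Mi67]. Make it clear both counters before halting in a unique state $q_h$. Represent the value $n$ by $2n$, and replace each instruction by two steps. A counter moves by $(+1,+1)$, $(-1,-1)$ or $(+1,-1)$ according as it is incremented, decremented or unchanged. Colour $0$ provides the zero test.

Let $\gamma_h=(q_h,0,0)$. The configurations that reach $\gamma_h$ are closed under predecessors. They are also closed under successors, because the machine is deterministic and $\gamma_h$ has no successor. So they form the $\equiv$-class of $\gamma_h$. (This last step is Post's classical argument.) ∎

Fix this machine. For types $c=(q,j_1,j_2)$ and $c'=(q',j_1',j_2')$, write $c\triangleright c'$ if $\tau(c)=(q',\sigma_1,\sigma_2)$ and, for each $i$,

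$$\sigma_i=+1\text{ and }j_i'=j_i^+,\qquad\text{or}\qquad\sigma_i=-1\text{ and }j_i=(j_i')^+ .$$

Call $c,c'$ *compatible* if $c\triangleright c'$ or $c'\triangleright c$. Since $j^{++}\ne j$, the colours of two consecutive numbers determine which is larger. Hence

$$\gamma\to\gamma'\text{ or }\gamma'\to\gamma\iff c(\gamma),c(\gamma')\text{ are compatible and }|m_1-m_1'|=|m_2-m_2'|=1. \tag{3}$$

### The net

The places are $s^i_j$ and $h^i_j$, for $i\in\{1,2\}$ and each colour $j$. There is also one *lock* $\ell_{cc'}$ for each unordered pair of distinct incompatible types. A marking is a finite multiset of places. The transitions are

$$t^i_j:\ s^i_j+h^i_j\ \longrightarrow\ s^i_{j^+}+h^i_{j^{++}} .$$

Let $\Lambda$ be the sum of all locks. For $n\in\mathbb N^2$ and $c=(q,j_1,j_2)$, put

$$M(n)=\Lambda+\sum_{i=1}^2\Big(s^i_{\chi(n_i)}+h^i_{\chi(n_i)}+h^i_{\chi(n_i+1)}\Big),\qquad U_c=h^1_{j_1}+h^2_{j_2}+\sum_{c'}\ell_{cc'} .$$

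The last sum is over the locks involving $c$. Write $M_0=M(0,0)$, and let $\mathbf e_1,\mathbf e_2$ be the unit vectors.

No place occurs twice in $M(n)$. Exactly one transition with superscript $i$ is enabled at $M(n)$, and it leads to $M(n+\mathbf e_i)$.

Call $(q,m_1,m_2)$ *visible at $n$* if $m_i\in\{n_i,n_i+1\}$ for both $i$.

**Lemma 6.2.**

1. $U_c\le M(n)$ if and only if some configuration of type $c$ is visible at $n$. That configuration is unique, and we denote it by $\gamma(n,c)$.
2. If $\gamma(n,c)$ and $\gamma(n+\mathbf e_i,c)$ both exist, they are equal.
3. $U_c+U_{c'}\le M(n)$ if and only if $\gamma(n,c)$ and $\gamma(n,c')$ exist and are one machine step apart.

*Proof.* Parts 1 and 2 hold because three consecutive numbers have distinct colours.

For part 3, $M(n)$ has no repeated place. So the inequality says that $U_c$ and $U_{c'}$ are contained in $M(n)$ and are disjoint. Their $h$-places are disjoint exactly when both counters of the two visible configurations differ by $1$. In that case $c\ne c'$, and their locks are disjoint exactly when $c,c'$ are compatible. Now use (3). ∎

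### Equalities forced by the machine

A *realization* is a symmetric monoidal category with an object for each place and a morphism for each transition, markings being read as tensor products. It also has data of one of two kinds.

- **Kind $0$.** There is an initial object $0$ such that every $0\otimes B$ is initial, and there are morphisms $\mathrm{stop}_c:U_c\to0$. Put $E=0$.
- **Kind $\top$.** There is a terminal object $\top$, and there are morphisms $\mathrm{stop}_c:U_c\otimes\top\to1$. Put $E=1$.

Define $a_{c,B}:U_c\otimes B\to E$ in the two cases as

$$U_c\otimes B\to0\otimes B\to0,\qquad U_c\otimes B\to U_c\otimes\top\to1 .$$

In both cases, for every $u:B\to B'$,

$$a_{c,B'}\circ(\mathrm{id}\otimes u)=a_{c,B}, \tag{4}$$

$$a_{c,\,U_{c'}\otimes B}=a_{c',\,U_c\otimes B}\quad\text{as morphisms }U_c\otimes U_{c'}\otimes B\to E. \tag{5}$$

Equation (4) follows from the universal property of $0\otimes B$ or of $\top$.

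In kind $0$, both sides of (5) are $\mathrm{stop}_c\otimes\mathrm{stop}_{c'}\otimes\mathrm{id}$ followed by the unique morphism $0\otimes0\otimes B\to0$. In kind $\top$, both sides equal $a_{c,1}\otimes a_{c',B}$. To see this, apply (4) to the left side with $u=a_{c',B}$, and to the right side with $u=a_{c,1}\otimes\mathrm{id}_B$.

Let $r_n:M_0\to M(n)$ fire $n_i$ transitions with superscript $i$. The order of interleaving is irrelevant, since the two superscripts act on separate tensor factors. There is no ambiguity in the suppressed symmetries, since these markings have no repeated places.

For $U_c\le M(n)$, put

$$f_{n,c}=a_{c,\,M(n)-U_c}\circ r_n:M_0\to E .$$

For $\gamma=(q,m_1,m_2)$ and $m=(m_1,m_2)$, put $f_\gamma=f_{m,c(\gamma)}$.

**Lemma 6.3.** In every realization, $\gamma\equiv\gamma'$ implies $f_\gamma=f_{\gamma'}$.

*Proof.* Let $c=c(\gamma)$, and suppose $\gamma$ is visible at both $n$ and $n+\mathbf e_i$. Then $m_i=n_i+1$, so the transition from $M(n)$ to $M(n+\mathbf e_i)$ does not touch $U_c$. By (4), $f_{n,c}=f_{n+\mathbf e_i,c}$. It follows that $f_{n,c}=f_\gamma$ whenever $\gamma$ is visible at $n$.

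If $\gamma\to\gamma'$, both are visible at the componentwise minimum $n$ of their counters. By Lemma 6.2(3), $U_{c(\gamma)}+U_{c(\gamma')}\le M(n)$. Equation (5) gives $f_{n,c(\gamma)}=f_{n,c(\gamma')}$. ∎

### A realization with no further equalities

**Lemma 6.4.** There is a classical linear category with finite products and coproducts that carries a realization of each kind in which $f_\gamma=f_{\gamma'}$ implies $\gamma\equiv\gamma'$.

*Proof.* We start from the view of a Petri net as a commutative monoidal category [MM90] and adjoin an initial object.

Write $M\xrightarrow{n}M'$ if some firing sequence leads from $M$ to $M'$ using $n_i$ transitions with superscript $i$. A *stopped run* from $M$ is a triple $(n,M',c)$ with $M\xrightarrow{n}M'$ and $U_c\le M'$. Let $\mathrm{St}(M)$ be the set of stopped runs from $M$, modulo the equivalence generated by

- (i) $(n,U_c+B,c)\approx(n+k,U_c+B',c)$ whenever $B\xrightarrow{k}B'$;
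- (ii) $(n,M',c)\approx(n,M',c')$ whenever $U_c+U_{c'}\le M'$.

For $z\in\mathrm{St}(M)$, adding idle tokens gives $z+L\in\mathrm{St}(M+L)$. Prefixing a run $L\xrightarrow{k}M$ gives $k\cdot z\in\mathrm{St}(L)$. Both operations respect (i) and (ii). Moreover,

$$k\cdot(z+L')=z+L\quad\text{if }L\xrightarrow{k}L', \tag{6}$$

$$z+L=z'+M\quad\text{if }z\in\mathrm{St}(M)\text{ and }z'\in\mathrm{St}(L). \tag{7}$$

Equation (6) is an instance of (i). For (7), let $z=(n,M',c)$ and $z'=(k,L',c')$. Then

$$(n,M'+L,c)\approx(n+k,M'+L',c)\approx(n+k,M'+L',c')\approx(k,M+L',c').$$

Define a category $\mathcal D$ whose objects are the markings and one further object $\mathbf 0$. Put $\mathbf 0+L=\mathbf 0$ for all objects $L$, and let $\mathrm{St}(\mathbf 0)$ be a singleton. There are no runs from or to $\mathbf 0$. Set

$$\mathcal D(M,M')=\{n:M\xrightarrow{n}M'\}\ \sqcup\ \mathrm{St}(M).$$

Let $n,k$ be runs, $z$ an element of some $\mathrm{St}(M)$, and $u$ any morphism. Composition, in diagrammatic order, and tensor are

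$$n;k=n+k,\qquad k;z=k\cdot z,\qquad z;u=z,$$

$$n\otimes k=n+k,\qquad z\otimes u=u\otimes z=z+\operatorname{dom}u .$$

The category laws are immediate. The tensor is well defined by (7). It is strictly associative and commutative, with the empty marking as unit.

Consider the interchange law $(u;u')\otimes(v;v')=(u\otimes v);(u'\otimes v')$. It is clear for four runs. If $u$ is stopped, both sides are $u+\operatorname{dom}v$. If $u,v$ are runs and $u'$ is stopped, both sides are $(u\cdot u')+\operatorname{dom}v$, by (6). The other cases are symmetric.

So $\mathcal D$ is symmetric monoidal, $\mathbf 0$ is initial, and $\mathbf 0\otimes B=\mathbf 0$. Interpret $t^i_j$ as $\mathbf e_i$, and $\mathrm{stop}_c$ as $((0,0),U_c,c)$. This is a realization of kind $0$, in which $f_\gamma$ is the class of $(m,M(m),c(\gamma))$.

Every stopped run from $M_0$ has the form $(n,M(n),c)$. Assign to it the $\equiv$-class of $\gamma(n,c)$. Relation (ii) preserves this class by Lemma 6.2(3). In relation (i), add $U_c$ to a firing sequence from $B$ to $B'$. Every intermediate marking is then some $M(n')$ containing $U_c$, so the assigned configuration stays the same by Lemma 6.2(2). Therefore $f_\gamma=f_{\gamma'}$ in $\mathcal D$ implies $\gamma\equiv\gamma'$.

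Apply Lemma 3.1 to $\mathcal D$ and its initial object, with $\mathcal C$ trivial and $N$ the terminal presheaf. The embedding into $\mathcal K$ is faithful and strong symmetric monoidal, and it preserves $\mathbf 0$. This gives the required realization of kind $0$ in $\mathcal K$.

For kind $\top$, use the stop morphisms $\iota\circ a_{c,\top}$, where $\iota:0\to1$. By (4), the resulting morphisms $M_0\to1$ are $\iota\circ f_\gamma$. These come from $\mathcal D$. There, composition with $\iota$ is injective on $\mathcal D(M_0,\mathbf 0)$, because $z;\iota=z$. ∎

**Proof of Theorem B.** Take the places, transitions and stop morphisms as generators. By Lemmas 6.3 and 6.4, $f_\gamma=f_{\gamma_h}$ in the free category if and only if $\gamma\equiv\gamma_h$. The term $f_\gamma$ is computable from $\gamma$, so Lemma 6.1 applies. ∎

**Proof of Theorem A(2).** Choose a kind available in the doctrine, and take the places as atoms. Let $g$ range over the transitions and stop morphisms, and put

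$$W=\bigotimes_g\ !(\operatorname{dom}g\multimap\operatorname{cod}g).$$

In any model $\mathcal L$ of the doctrine, $W$ is a commutative comonoid. So there is a symmetric monoidal category $\mathcal L_W$ with the same objects and with

$$\mathcal L_W(A,B)=\mathcal L(W\otimes A,B).$$

A terminal object remains terminal in $\mathcal L_W$. If $0$ is initial in $\mathcal L$, then $0$ and all $0\otimes B$ are initial in $\mathcal L_W$, because $\mathcal L$ is closed.

Discarding the other factors of $W$, applying $\varepsilon$ and evaluating gives a morphism $\hat g:\operatorname{dom}g\to\operatorname{cod}g$ in $\mathcal L_W$. Thus $\mathcal L_W$ is a realization. Its morphisms $f_\gamma$ are given by terms

$$\hat f_\gamma:W\otimes M_0\to E$$

over the empty signature. These terms are independent of $\mathcal L$ and computable from $\gamma$. By Lemma 6.3, $\gamma\equiv\gamma'$ implies $\hat f_\gamma=\hat f_{\gamma'}$ in the free category.

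Conversely, take the realization in $\mathcal K$ from Lemma 6.4. Promote the name $1\to(\operatorname{dom}g\multimap\operatorname{cod}g)$ of each generator, and tensor the results. This gives a comonoid morphism $p:1\to W$.

Precomposition with $p\otimes\mathrm{id}$ is a strict symmetric monoidal functor $\mathcal K_W\to\mathcal K$. It is the identity on objects and sends $\hat g$ to $g$. Hence it sends $\hat f_\gamma$ to $f_\gamma$. So $\hat f_\gamma=\hat f_{\gamma'}$ in the free category implies $\gamma\equiv\gamma'$.

By Lemma 6.1, equality in the fixed hom-set from $W\otimes M_0$ to $E$ is $\Sigma^0_1$-complete. ∎

In particular, once a terminal or initial object is present, no computable normal form reduces equality to a decidable congruence. This applies to Seely categories, which are the linear categories with finite products.

## References

- [An92] J.-M. Andreoli, Logic programming with focusing proofs in linear logic, *J. Logic Comput.* 2 (1992).
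- [Ba96] A. Barber, *Dual intuitionistic linear logic*, LFCS report, Edinburgh, 1996.
- [BCST96] R. Blute, R. Cockett, R. Seely, T. Trimble, Natural deduction and coherence for weakly distributive categories, *J. Pure Appl. Algebra* 113 (1996).
- [Be94] N. Benton, A mixed linear and non-linear logic: proofs, terms and models, CSL 1994.
- [Bi95] G. Bierman, What is a categorical model of intuitionistic linear logic?, TLCA 1995.
- [BLS26] C. Bizière, J. Leroux, G. Sutre, Solving the reachability problem for branching vector addition systems via semilinear inductive invariants, arXiv:2607.09558.
- [Br91] M. Barr, ∗-Autonomous categories and linear logic, *Math. Struct. Comput. Sci.* 1 (1991).
- [Da72] B. Day, A reflection theorem for closed categories, *J. Pure Appl. Algebra* 2 (1972).
- [dC18] D. de Carvalho, Taylor expansion in linear logic is invertible, *Log. Methods Comput. Sci.* 14(4) (2018).
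- [DL25] R. Di Guardia, O. Laurent, Type isomorphisms for multiplicative-additive linear logic, *Log. Methods Comput. Sci.* 21(4) (2025).
- [Gh95] N. Ghani, *Adjoint rewriting*, PhD thesis, Edinburgh, 1995.
- [Gi87] J.-Y. Girard, Linear logic, *Theoret. Comput. Sci.* 50 (1987).
- [H20] R. Hasegawa, A categorical reduction system for linear logic, *Theory Appl. Categ.* 35 (2020); arXiv:1912.00629.
- [H21] R. Hasegawa, Semantic proof of confluence of the categorical reduction system for linear logic, arXiv:2105.00399.
- [HH16] W. Heijltjes, R. Houston, Proof equivalence in MLL is PSPACE-complete, *Log. Methods Comput. Sci.* 12(1) (2016).
- [Hy02] M. Hyland, Proof theory in the abstract, *Ann. Pure Appl. Logic* 114 (2002).
- [IK86] G. B. Im, G. M. Kelly, A universal property of the convolution monoidal structure, *J. Pure Appl. Algebra* 43 (1986).
- [LMSS92] P. Lincoln, J. Mitchell, A. Scedrov, N. Shankar, Decision problems for propositional linear logic, *Ann. Pure Appl. Logic* 56 (1992).
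- [Me09] P.-A. Melliès, Categorical semantics of linear logic, *Panoramas et Synthèses* 27 (2009).
- [Mi67] M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.
- [MM90] J. Meseguer, U. Montanari, Petri nets are monoids, *Inform. Comput.* 88 (1990).
- [Ng24] L. T. D. Nguyễn, Simply typed convertibility is TOWER-complete even for safe lambda-terms, *Log. Methods Comput. Sci.* 20(3) (2024).
- [OH06] Y. Ohta, M. Hasegawa, A terminating and confluent linear lambda calculus, RTA 2006, with the authors' correction of November 2006.
- [Ok99] M. Okada, Phase semantic cut-elimination and normalization proofs of first- and higher-order linear logic, *Theoret. Comput. Sci.* 227 (1999).
- [Sc91] H. Schellinx, Some syntactical observations on linear logic, *J. Logic Comput.* 1 (1991).
- [Sch17] G. Scherer, Deciding equivalence with sums and the empty type, POPL 2017.
- [Sh20] M. Shulman, ∗-Autonomous envelopes and conservativity, arXiv:2004.08487.
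- [St79] R. Statman, The typed λ-calculus is not elementary recursive, *Theoret. Comput. Sci.* 9 (1979).
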